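\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Common divisors of truncated multizeta values]{Common divisors of truncated multizeta values in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The partial sums of Euler's multiple zeta series are rational numbers, and their prime factors have been studied since Wolstenholme. An identity between such sums can force them to have common factors. It is much harder to show that, in the absence of an identity, large common factors do not occur. In this paper we prove a statement of this kind over function fields.

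Let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. For a tuple $\fs=(s_1,\dots,s_r)$ of positive integers, of depth $r$ and weight $w=\sum s_i$, consider the multiple harmonic sum
\[
S_{<d}(\fs)=\sum_{d>\deg a_1>\cdots>\deg a_r}\frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\in K ,
\]
where the $a_i\in A$ are monic. Its limit as $d\to\infty$ is Thakur's multizeta value $\zeta_A(\fs)$. This value is called \emph{zeta-like} if $\zeta_A(\fs)/\zeta_A(w)\in K$, and \emph{Eulerian} if $\zeta_A(\fs)/\tilde\pi^w\in K$, where $\tilde\pi$ is the Carlitz period. Lara Rodr\'{\i}guez and Thakur \cite{LRT} found families of zeta-like values by factoring power sums. Chang, Papanikolas and Yu \cite{CPY} gave a criterion for both properties, and Chen \cite{Chen} established several conjectured families by computing Anderson--Thakur polynomials.

The identities are now well understood. Thakur's basis conjecture was proved in \cite{ND,CCM,IKLNP}, and Lai \cite{Lai} has shown that the multizeta values generate a polynomial algebra $\cZ$ over $K$. Tsui \cite{Ts} transferred the relations in $\cZ$ to the finite multizeta values of \cite{CM}, which are the residues of $S_{<\deg P}(\fs)$ modulo primes $P$. These results do not bound the common divisors of two harmonic sums.

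For linear recurrences over number fields, such bounds begin with the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ} on $\gcd(a^n-1,b^n-1)$. Levin \cite{Lev} generalized it, and Corvaja and Zannier \cite{CZ} proved a companion theorem on quotients. Silverman related these bounds to Vojta's conjecture \cite{S2}, and showed that the direct analogue of \cite{BCZ} over $\FF_q[\theta]$ is false \cite{S1}. The earlier work closest to ours is that of Matsuzawa \cite{Mat}. For generic orbits of rational maps over number fields, under a condition on dynamical degrees and some geometric hypotheses, he proves that the logarithm of the greatest common divisor is $o(h)$, where $h$ is the height.

Our sequences are the polynomial expressions $F_d$, with coefficients in $K$, in
\[
\ell_{d-1}=\prod_{i=1}^{d-1}(\theta-\theta^{q^i})\qquad\text{and}\qquad \ell_{d-1}^{\,\wt(\fs)}S_{<d}(\fs)\in A ,
\]
where $\fs$ runs over tuples of all weights and depths. A nonconstant sequence of this kind has degree of order $q^d$. Our main result (Theorems \ref{uniform} and \ref{gcd}) says that for any two nonzero such sequences with values in $A$ there are a third one $H$, an integer $k$ and a number $\delta>0$ with
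\[
\gcd(F_d,G_d)=H_{d-k}\cdot(\text{a polynomial of degree at most } q^{(1-\delta)d})
\]
for all large $d$. The sequence $H$ is obtained by computing one greatest common divisor in a polynomial ring. So every common factor of significant size comes from an identity. The estimate saves a power of the height and has no exceptional large $d$. A form of it holds uniformly when the expressions $F,G$ vary with $d$ and have degree up to $q^{\delta d}$. Our $\delta$ is explicit but small; it cannot exceed $1/2$.

We draw two consequences. (1) If $F_d/G_d\in A$ for infinitely many $d$, then the quotient is itself a polynomial expression in harmonic sums, up to a shift of $d$ (Theorem \ref{quotient}). (2) Zeta-like values obey a local-global principle: they are recognized by congruences modulo any set of primes of positive upper density (Theorem \ref{hasse}).

The proof replaces $d$ by $d-k$ and finds, by counting dimensions, a small element in the ideal generated by the two shifted expressions. This idea is the one used in \cite{Mat}. For a power saving $k$ must be proportional to $d$, and one then has to know that a polynomial of exponentially large degree does not vanish on the harmonic sums. We obtain this zero estimate from a congruence of Lucas type, which turns one zero into many, followed by elimination. Congruences of Lucas type were used for algebraic independence in \cite{ABD}, and elimination between a polynomial and its transform is familiar from Mahler's method \cite{Ni}.

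Section \ref{prelim} fixes notation and states the results that we quote. In Section \ref{ring} we determine the ring generated by the harmonic sums and prove the zero estimate. Section \ref{divisors} contains the theorems on common divisors and quotients, and Section \ref{zetalike} the application to zeta-like values.

\section{Preliminaries for multiple harmonic sums}\label{prelim}

\subsection{Notation} The following symbols are used throughout.

\medskip
\begin{tabular}{r@{\ $=$\ }l}
$K_\infty$ & $\FF_q((1/\theta))$, with $\deg$ the degree in $\theta$.\\
$[n]$ & $\theta^{q^n}-\theta$, the product of the monic primes of degree dividing $n$.\\
$\ell_n$ & $(-1)^n[n][n-1]\cdots[1]$, with $\ell_0=1$.\\
$\fs^-$ & $(s_2,\dots,s_r)$, for $\fs=(s_1,\dots,s_r)$.\\
$\cZ_w$ & the $K$-span of the multizeta values of weight $w$, with $\cZ_0=K$.\\
$\cZ$ & $\sum_w\cZ_w\subset K_\infty$.
\end{tabular}
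\medskip

\noindent Primes of $A$ are monic. Every monic polynomial of degree at most $n$ divides $\ell_n$.

\subsection{Power sums and Anderson--Thakur polynomials}
Let $S_d(s)=\sum a^{-s}$, the sum being over monic $a$ of degree $d$. Put $S_{<d}(\emptyset)=1$ and $S_d(\fs)=S_d(s_1)S_{<d}(\fs^-)$. For $d<0$ and $\fs\ne\emptyset$ we put $S_d(\fs)=0$.

The Anderson--Thakur polynomial $H_{s-1}$ is a polynomial in $t$ and $\theta^q$. Its interpolation property \cite{AT} therefore provides a polynomial $h_s$ in one variable over $K$ such that
\begin{equation}\label{AT}
S_d(s)=h_s(\theta^{q^{d+1}})/\ell_d^{\,s}\qquad(d\ge0).
\end{equation}
Taking $d=0$ gives $h_s(\theta^q)=1$. Since $S_d(s)\to0$ and $\deg\ell_d=(q^{d+1}-q)/(q-1)$, the degree of $h_s$ is less than $s/(q-1)$. We also need Carlitz's evaluation (see \cite[\S3.3]{T1})
\begin{equation}\label{carlitz}
S_{<d}(q-1)=\ell_d/(\ell_1\ell_{d-1}^{\,q})\qquad(d\ge1),
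\end{equation}
and his theorem that $\zeta_A(w)\in K^\times\tilde\pi^w$ when $q-1$ divides $w$. For other $w$ one has $\tilde\pi^w\notin K_\infty$. Hence every Eulerian value is a $K$-multiple of a power of $\zeta_A(q-1)$.

\subsection{Relations among multizeta values}

\begin{theorem}\label{known}\

\noindent $(a)$ \textup{(Thakur \cite{T2}; see also \cite[\S2]{CCM})} The product $S_{<d}(\fs)S_{<d}(\ft)$ is an $\FF_q$-linear combination, with coefficients independent of $d$, of sums $S_{<d}(\mathfrak u)$ of weight $\wt(\fs)+\wt(\ft)$.

\noindent $(b)$ \textup{(Chang \cite{Cha})} $\cZ=\bigoplus_w\cZ_w$.

\noindent $(c)$ \textup{(Chang--Chen--Mishiba \cite[Theorem 5.3]{CCM}; see also \cite{Hu})} Every relation $\sum c_\fs\zeta_A(\fs)=0$ over $K$ in weight $w\geq1$ comes from a binary relation. That is, $c_\fs=a_\fs+b_\fs$ with $a_\fs,b_\fs\in K$ and
\[
\sum a_\fs S_d(\fs)+\sum b_\fs S_{d+1}(\fs)=0\qquad\text{for all integers }d.
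\]

\noindent $(d)$ \textup{(Lai \cite[Theorem 4.1]{Lai})} Let $\cZ_+=\bigoplus_{w>0}\cZ_w$. The $K$-algebra $\cZ$ is freely generated by $\zeta_A(q-1)$ together with any homogeneous elements whose classes form a basis of $\cZ_+/(\cZ_+^2+K\zeta_A(q-1))$.
\end{theorem}

The elements in $(d)$ can be chosen among the multizeta values. We fix such a choice $\zeta_A(\fs_1),\zeta_A(\fs_2),\dots$, of weights $w_1\le w_2\le\cdots$.

\section{Investigation into the ring of harmonic sums}\label{ring}

\subsection{A polynomial ring of sequences}
We work in the $K$-algebra of sequences $F=(F_d)_{d\ge1}$ of elements of $K$, with the shift $(\sigma F)_d=F_{d+1}$. Define sequences with values in $A$ by
\[
z_d=\theta^{q^d},\qquad \lambda_d=\ell_{d-1},\qquad y(\fs)_d=\ell_{d-1}^{\,\wt(\fs)}S_{<d}(\fs).
\]
By \eqref{carlitz} we have $\ell_1\,y(q-1)=\theta-z$. By \eqref{AT}, for $\fs$ of weight $w\ge1$,
\begin{equation}\label{shift}
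\begin{gathered}
\sigma z=z^q,\qquad \sigma\lambda=(\theta-z)\lambda,\\
\sigma y(\fs)=(\theta-z)^w y(\fs)+h_{s_1}(z^q)(\theta-z)^{w-s_1}y(\fs^-).
\end{gathered}
\end{equation}
Let $\cY_w$ be the $K$-span of the $y(\fs)$ of weight at most $w$, including $y(\emptyset)=1$. By Theorem \ref{known}$(a)$, $\cY=\bigcup_w\cY_w$ is a filtered algebra. For $F\in\cY_w$ put
\[
\Lambda_w(F)=\lim_{d\to\infty}F_d/\lambda_d^{\,w}\in\cZ_w .
\]
This map vanishes on $\cY_{w-1}$ and sends $y(\fs)$ to $\zeta_A(\fs)$ when $\wt(\fs)=w$.

\begin{proposition}\label{structure}\

\noindent $(a)$ The maps $\Lambda_w$ induce an isomorphism of algebras $\bigoplus_w\cY_w/\cY_{w-1}\cong\cZ$. Hence $\cY$ is the polynomial ring over $K$ in $z,y(\fs_1),y(\fs_2),\dots$. If these variables are given degrees $q-1,w_1,w_2,\dots$, then $\cY_w$ consists of the polynomials of degree at most $w$.

\noindent $(b)$ The sequence $\lambda$ is transcendental over $\cY$. For every nonzero $F\in\cY[\lambda]$ there is an integer $\nu(F)\ge0$, positive unless $F\in K$, such that for large $d$
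\[
F_d\ne0\qquad\text{and}\qquad \deg F_d=\frac{\nu(F)}{q-1}\,q^d+O(1).
\]
\end{proposition}

\begin{proof}
$(a)$ The induced map is a surjective homomorphism, so we must show that $\ker\Lambda_w\subset\cY_{w-1}$. For $\fs$ of weight $w\geq 1$ let $u(\fs)_d=\ell_{d-1}^{\,w}S_{d-1}(\fs)$, and let $u(\emptyset)=0$. By \eqref{AT},
\[
u(\fs)=h_{s_1}(z)\bigl(y(\fs^-)-u(\fs^-)\bigr).
\]
Since $z\in\cY_{q-1}$, the bound on the degree of $h_s$ gives $h_s(z)\in\cY_{s-1}$. By induction on the depth, $u(\fs)\in\cY_{w-1}$.

Now let $\sum c_\fs\zeta_A(\fs)=0$ in weight $w$. Summing the binary relation of Theorem \ref{known}$(c)$ over the indices up to $d-2$ gives $\sum a_\fs S_{<d-1}(\fs)+\sum b_\fs S_{<d}(\fs)=0$. Thus $\sum c_\fs y(\fs)=\sum a_\fs u(\fs)\in\cY_{w-1}$, as required. The remaining assertions follow by lifting the free generators of $\cZ$, and then replacing the lift $y(q-1)$ by $z$.

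$(b)$ Let $F=\sum_{j\in J}\lambda^jF^{(j)}$, where $J$ is finite and nonempty and $F^{(j)}\in\cY_{v_j}\setminus\cY_{v_j-1}$. Let $\nu=\max(j+v_j)$. Then $F_d/\lambda_d^\nu$ tends to the sum of the $\Lambda_{v_j}(F^{(j)})$ with $j+v_j=\nu$. These terms are nonzero by $(a)$ and have distinct weights, so the limit is nonzero. Since $\deg\lambda_d=(q^d-q)/(q-1)$, all the assertions follow.
\end{proof}

The element $y(\fs_i^-)$ has weight less than $w_i$, so it is a polynomial in $z$ and the $y(\fs_j)$ with $j<i$. We can therefore choose nonzero $c_1,c_2,\dots\in A$ successively so that $Y_i=c_i\,y(\fs_i)$ satisfies
\begin{equation}\label{triangular}
\sigma Y_i=(\theta-z)^{w_i}Y_i+Q_i,\qquad Q_i\in A[z,Y_1,\dots,Y_{i-1}].
\end{equation}
From now on we fix $n\ge1$ and put
\[
\cR=\FF_q[\theta,z,\lambda,Y_1,\dots,Y_n].
\]
This is a polynomial ring in $N=n+3$ variables. It is stable under $\sigma$, and its elements are sequences in $A$. Any finite set of elements of $\cY[\lambda]$ lies in $K\cR$ once $n$ is large enough.

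We write $|F|$ for the total degree of $F\in\cR$ in all $N$ variables. The letter $C$ denotes positive constants depending only on $\cR$. For instance,
\begin{equation}\label{size}
\deg F_d\le C|F|q^d\qquad(d\ge1).
\end{equation}
We also use the \emph{$Y$-weight}, for which $\theta,z,\lambda,Y_i$ have weights $0,0,1,w_i$. By \eqref{shift}, $Q_i$ has $Y$-weight less than $w_i$.

\subsection{The effect of shifting}
For nonzero $F\in\cR$ and $i\ge1$, let $m_i(F)$ be the multiplicity of $\theta-z$ as a factor of $\sigma^iF$. Note that the polynomials $\theta-z^{q^j}$ are irreducible, being linear in $\theta$.

\begin{lemma}\label{shifts}
Let $F,G\in\cR$ be nonzero and let $k\ge1$.

\noindent $(a)$ The degree of $\sigma^kF$ is at most $C|F|$ in each of $\lambda,Y_1,\dots,Y_n$, and at most $C|F|q^k$ in each of $\theta,z$.

\noindent $(b)$ If $F,G$ are coprime and $\mu_i=\min(m_i(F),m_i(G))$, then the greatest common divisor of $\sigma^kF$ and $\sigma^kG$ is
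\[
T_k=\prod_{i=1}^k(\theta-z^{q^{k-i}})^{\mu_i}.
\]
For $d>k$ one has $(T_k)_{d-k}=\pm\prod_{i=1}^k[d-i]^{\mu_i}$.
\end{lemma}

\begin{proof}
$(a)$ It suffices to treat the case where $F$ is a variable, and $\theta,z$ are clear. The shift does not increase the $Y$-weight. So it acts semilinearly, through some matrix $M(z)$, on the free $A[z]$-module of elements of $Y$-weight at most $w_n$. Then $\sigma^k$ acts through a product of the matrices $M(z^{q^j})$ with $0\le j<k$. The entries of this product have total degree at most $Cq^k$.

$(b)$ Let $\Pi_k=\prod_{j<k}(\theta-z^{q^j})$. We have $\sigma^k=\varphi\circ\iota$, where $\iota$ replaces $z$ by $z^{q^k}$ and fixes the other variables, while $\varphi$ fixes $\theta,z$ and sends $\lambda,Y_i$ to $\sigma^k\lambda,\sigma^kY_i$. The injection $\iota$ preserves coprimality, because its image contains all $q^k$-th powers. By \eqref{triangular}, $\varphi$ is triangular, with powers of $\Pi_k$ on the diagonal. So it is an automorphism of $\cR[1/\Pi_k]$. Thus, for any coprime pair, every common irreducible factor of their images under $\sigma^k$ divides $\Pi_k$.

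It remains to see that $\theta-z^{q^{k-i}}$ has multiplicity $m_i(F)$ in $\sigma^kF$, and likewise for $G$. For $i=k$ this is the definition. For $i<k$ write $\sigma^iF=(\theta-z)^{m_i(F)}F'$, and apply what was just proved to the coprime pair $\theta-z,F'$ and the shift $\sigma^{k-i}$. Since $\theta-z^{q^{k-i}}$ does not divide $\Pi_{k-i}$, it does not divide $\sigma^{k-i}F'$.
\end{proof}

\subsection{A congruence of Lucas type and a zero estimate}
For $F\in\cR$, let $F^\circ\in A[z,Y_1,\dots,Y_n]$ be obtained by setting $\lambda=0$.

\begin{lemma}\label{lucas}
Let $F\in\cR$ and $l\ge1$. In $\cR$, the element $\sigma^lF$ is congruent modulo $\theta-z$ to the constant $F^\circ_l\in A$. Consequently
\[
F_{e+l}\equiv F_l^\circ\pmod{[e]}\qquad(e\ge1),
\]
and for $F\ne0$ we have $m_l(F)>0$ if and only if $F^\circ_l=0$.
\end{lemma}

\begin{proof}
Reduce \eqref{shift} modulo $\theta-z$. We get $\sigma z\equiv z_1$ and $\sigma\lambda\equiv0$. Further, $\sigma y(\fs)$ is congruent to $h_{s_1}(\theta^q)=1$ in depth one and to $0$ in greater depth, and in both cases this constant is $y(\fs)_1$. As $z-\theta$ is monic in $z$, the congruences $\sigma Y_i\equiv(Y_i)_1$ hold in $\cR$ and not only in $K\cR$. This proves the case $l=1$. For general $l$, apply it to $\sigma^{l-1}F$ and use $(\sigma F)^\circ=\sigma(F^\circ)$. Taking $e$-th terms gives the displayed congruence.
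\end{proof}

\begin{proposition}\label{zero}
Let $\gamma=7^{-n}/8$. For all sufficiently large $d$, every nonzero $F\in\cR$ with $|F|\le q^{\gamma d}$ satisfies $F_d\ne0$.
\end{proposition}

\begin{proof}
Throughout, ``large'' depends only on $\cR$. We first note that for large $d$,
\begin{equation}\label{descent}
F_d=0\ \text{ and }\ |F|\le q^{d/4}\quad\Longrightarrow\quad F^\circ_l=0\ \text{ for }1\le l\le d/3 .
\end{equation}
Indeed $[d-l]$ divides $F_l^\circ$ by Lemma \ref{lucas}, whereas $\deg F^\circ_l\le Cq^{7d/12}<q^{d-l}$ by \eqref{size}.

We prove by induction on $j\le n$ that the proposition holds on $\cR_j=A[z,Y_1,\dots,Y_j]$ with exponent $\gamma_j=7^{-j}/2$. For $j=0$ this is clear, since the monomials $\theta^az^b$ with $a<q^d$ give distinct powers of $\theta$ at $z=\theta^{q^d}$.

Let $j\ge1$, and suppose that $0\ne F\in\cR_j$ has $|F|\le q^{\gamma_jd}$ and $F_d=0$, with $d$ large. Passing to a factor, we may assume that $F$ is irreducible. By the induction hypothesis it involves $Y_j$. Put $l=\lfloor d/3\rfloor-1$. As $F=F^\circ$, \eqref{descent} gives $F_l=(\sigma F)_l=0$.

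If $F$ divided $\sigma F$, every vanishing term of $F$ would be followed by another one, contrary to Proposition \ref{structure}$(b)$. So the resultant $R\in\cR_{j-1}$ of $F$ and $\sigma F$ with respect to $Y_j$ is nonzero. It lies in the ideal $(F,\sigma F)$, and hence $R_l=0$. But Lemma \ref{shifts}$(a)$ gives
\[
|R|\le 2|F|\,|\sigma F|\le Cq^{2\gamma_{j-1}d/7}\le q^{\gamma_{j-1}l},
\]
which contradicts the induction hypothesis.

Finally, let $0\ne F\in\cR$ with $|F|\le q^{\gamma d}$ and $F_d=0$, where $\gamma=\gamma_n/4$. Since $\lambda_d\neq0$, we may divide by a power of $\lambda$ and assume $F^\circ\ne0$. For $l=\lfloor d/3\rfloor$ we then have $F^\circ_l=0$ by \eqref{descent}, and $|F^\circ|\le q^{\gamma_nl}$. This contradicts the result for $\cR_n$.
\end{proof}

\section{Main result on common divisors}\label{divisors}
In the rest of the paper $\delta=\gamma/20=7^{-n}/160$.

\begin{theorem}\label{uniform}
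There is $d_0$, depending only on $\cR$, with the following property. Let $d\ge d_0$, and let $F,G\in\cR$ be nonzero and coprime with $|F|,|G|\le q^{\delta d}$. Put $\mu_i=\min(m_i(F),m_i(G))$. Then
\[
\gcd(F_d,G_d)=E\cdot\prod_{i=1}^{d-1}[d-i]^{\mu_i}
\]
for some nonzero $E\in A$ with $\deg E\le q^{(1-\delta)d}$. Moreover $\mu_i=0$ unless $F^\circ_i=G^\circ_i=0$.
\end{theorem}

\begin{theorem}\label{gcd}
Let $F,G\in\cR$ be nonzero. There is $k\ge1$ such that, with $H=\gcd(\sigma^kF,\sigma^kG)$ computed in $\cR$, the quotient $\gcd(F_d,G_d)/H_{d-k}$ is a polynomial of degree at most $q^{(1-\delta)d}$ for all large $d$. In particular,
\[
\deg\gcd(F_d,G_d)=\frac{\nu(H)}{(q-1)q^k}\,q^d+O(q^{(1-\delta)d}).
\]
\end{theorem}

\begin{theorem}\label{quotient}
Let $F,G\in K\cR$ be nonzero. Then either $\sigma^kF/\sigma^kG\in K\cR$ for some $k$, or there is a rational number $c>0$ such that the denominator of $F_d/G_d$ has degree $cq^d+O(q^{(1-\delta)d})$. In particular, the first alternative holds if $F_d/G_d\in A$ for infinitely many $d$.
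\end{theorem}

Shifting $k$ times lowers the degrees of the values of the variables by a factor $q^k$, but it raises the degree in $z$ by the same factor. The next lemma spreads this loss over $z$ and the other variables, leaving only its square root.

\begin{lemma}\label{small}
Let $a,b,D$ be positive integers with $2a\le D\le2b$ and $D^2>2N^2ab$. Let $F,G\in\cR$ be nonzero and coprime, of degree at most $a$ in each of $\lambda,Y_1,\dots,Y_n$ and at most $b$ in each of $\theta,z$. Then the ideal $(F,G)$ contains a nonzero element of degree less than $D$ in each of $z,\lambda,Y_1,\dots,Y_n$ and less than $bD$ in $\theta$.
\end{lemma}

\begin{proof}
For a vector $u=(u_x)$ of nonnegative integers indexed by the variables, let $V(u)$ be the $\FF_q$-space of polynomials of degree less than $u_x$ in each $x$. Its dimension is $f(u)=\prod_xu_x$. Let $\alpha,\beta$ be the vectors of partial degrees of $F,G$. Take $u_\theta=bD$, $u_z=2b$, and $u_x=D$ for the other variables, so that $u\ge\alpha+\beta$.

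The subspaces $F\,V(u-\alpha)$ and $G\,V(u-\beta)$ of $V(u)$ meet in $FG\,V(u-\alpha-\beta)$, since $F$ and $G$ are coprime. Their sum therefore has codimension
\[
f(u)-f(u-\alpha)-f(u-\beta)+f(u-\alpha-\beta)\ \le\ f(u)\sum_{x\ne x'}\frac{\alpha_x}{u_x}\,\frac{\beta_{x'}}{u_{x'}} .
\]
To see the inequality, write the left side as the integral of $(\partial_\alpha\partial_\beta f)(u-s\alpha-t\beta)$ over $0\le s,t\le1$. All the ratios on the right are at most $1$, and those belonging to variables other than $z$ are at most $a/D$. As $x$ and $x'$ cannot both be $z$, the codimension is at most
\[
f(u)\,N^2a/D<f(u)\,D/(2b).
\]
The last number is the dimension of the subspace of $V(u)$ formed by the polynomials of degree less than $D$ in $z$. So this subspace contains a nonzero element of $(F,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $X=q^{\gamma d}$ and $k=2\lfloor\gamma d/8\rfloor$, so that $X^{1/8}/q\le q^{k/2}\le X^{1/8}$. By Lemma \ref{shifts}$(b)$,
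\[
\sigma^kF=T_kF^*,\qquad\sigma^kG=T_kG^*,
\]
with $F^*,G^*$ coprime in $\cR$. By Lemma \ref{shifts}$(a)$, they satisfy the degree conditions of Lemma \ref{small} for some positive integer $a\le CX^{1/20}$ and $b=aq^k$. For large $d$ the integer $D=2Naq^{k/2}$ satisfies the other conditions. Let $B\in(F^*,G^*)$ be the resulting element. For large $d$,
\[
|B|\le bD+ND\le CX^{1/10+3/8}\le X^{1/2}\le q^{\gamma(d-k)},
\]
so $B_{d-k}\ne0$ by Proposition \ref{zero}. The value at $d-k$ of each variable other than $\theta$ has degree at most $Cq^{d-k}$. Hence, again for large $d$,
\[
\deg B_{d-k}\le bD+CDq^{d-k}\le X^{1/2}+CX^{1/20-1/8}q^d\le X^{-1/20}q^d=q^{(1-\delta)d}.
\]

Now $F_d=(T_k)_{d-k}F^*_{d-k}$ and $G_d=(T_k)_{d-k}G^*_{d-k}$. Therefore $\gcd(F_d,G_d)$ divides $(T_k)_{d-k}B_{d-k}$. On the other hand $\prod_{i=1}^{d-1}[d-i]^{\mu_i}=\pm(T_{d-1})_1$ divides both $F_d=(\sigma^{d-1}F)_1$ and $G_d$, and it is a multiple of $(T_k)_{d-k}$. So $E$ lies in $A$ and divides $B_{d-k}$. The last assertion is part of Lemma \ref{lucas}.
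\end{proof}

\begin{proof}[Proof of Theorem \ref{gcd}]
Write $F=H'F'$ and $G=H'G'$ with $F',G'$ coprime, and form $\mu_i$ and $T_k$ for the pair $F',G'$. At least one of $F',G'$ is not divisible by $\lambda$, say $F'$. Then $(F')^\circ\ne0$, and this sequence has only finitely many vanishing terms by Proposition \ref{structure}$(b)$. By Lemma \ref{lucas} there is $k\ge1$ with $\mu_i=0$ for all $i>k$. We have $H=T_k\,\sigma^kH'$, and so
\[
H_{d-k}=\pm H'_d\prod_{i=1}^{d-1}[d-i]^{\mu_i}\qquad(d>k).
\]
Now apply Theorem \ref{uniform} to $F',G'$, and Proposition \ref{structure}$(b)$ to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Multiplying by constants changes the degree of the denominator by $O(1)$, so we may assume $F,G\in\cR$. Take $k,H$ from Theorem \ref{gcd} and put $G^*=\sigma^kG/H$. If $G^*\in A$, the first alternative holds. Otherwise $\nu(G^*)>0$. The denominator is $G_d/\gcd(F_d,G_d)$, whose degree is $\deg G^*_{d-k}+O(q^{(1-\delta)d})$. So the second alternative holds with $c=\nu(G^*)/((q-1)q^k)$.
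\end{proof}

Coprimality can be checked on the multizeta values themselves.

\begin{corollary}\label{mzv}
Suppose that $\zeta_A(\fs)$ and $\zeta_A(\ft)$ are coprime in the polynomial ring $\cZ$, and choose $n$ with $y(\fs),y(\ft)\in K\cR$. In the greatest common divisor of the numerators of $S_{<d}(\fs)$ and $S_{<d}(\ft)$, the primes of degree at least $d$, counted with multiplicity, have total degree $O(q^{(1-\delta)d})$. If $\ft$ has depth one, the whole greatest common divisor has degree $O(q^{(1-\delta)d})$.
\end{corollary}

\begin{proof}
By Proposition \ref{structure}$(a)$, the leading term of a nonconstant common factor of $y(\fs)$ and $y(\ft)$ would be a nonconstant common factor of $\zeta_A(\fs)$ and $\zeta_A(\ft)$. So suitable constant multiples of $y(\fs)$ and $y(\ft)$ are coprime elements of $\cR$. The numerators divide $y(\fs)_d$ and $y(\ft)_d$, and no $[d-i]$ has a prime factor of degree at least $d$. If $\ft$ has depth one, then $S_{<i}(\ft)$ has degree $0$ for all $i\ge1$, so all $\mu_i$ vanish. Both claims now follow from Theorem \ref{uniform}.
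\end{proof}

For example, let $q$ be odd. Then $\zeta_A(1)$ is irreducible in $\cZ$, having weight one. It does not divide $\zeta_A(2)$, since $\zeta_A(2)\notin K\zeta_A(1)^2$ by \cite{CY}. So the numerators of $\sum1/a$ and $\sum1/a^2$, summed over monic $a$ of degree less than $d$, have greatest common divisor of degree $O(q^{(1-\delta)d})$.

\begin{remark}
An error of exponential size cannot be avoided. For $F=\theta-z$ and $G=\lambda$ all $\mu_i$ are zero, yet $[d/2]$ divides $F_d$ and $G_d$ for even $d$. So Theorem \ref{uniform} fails for every $\delta>1/2$. We do not know whether $\delta$ can be taken independent of $n$. The shift in Theorem \ref{quotient} is also necessary: $z-\theta^q$ does not divide $\lambda^q$, but the quotient of their $d$-th terms is $\pm\ell_{d-2}^{\,q}$.
\end{remark}

\section{Main result on zeta-like multizeta values}\label{zetalike}
A set of primes has \emph{positive upper density} if, for some $\varepsilon>0$ and infinitely many $d$, it contains at least $\varepsilon q^d/d$ primes of degree $d$. For a prime $P$ of degree $d$, with derivative $P'$, put
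\[
Z_P(\fs)=(P')^{\wt(\fs)}S_{<d}(\fs)\bmod P .
\]
The roots of $P$ in $A/P$ are the classes of $\theta^{q^i}$ with $0\le i<d$. Hence $P'\equiv\ell_{d-1}$, and $Z_P(\fs)$ is the residue of $y(\fs)_d$.

\begin{theorem}\label{valuation}
Let $d_0\le d\le e\le(1+\delta)d$, and let $F\in\cR$ be nonzero with $|F|\le q^{\delta d}$. Let $m$ be the multiplicity of $\theta-z^{q^{e-d}}$ in $F$. Then $\ord_PF_d=m$ for all but at most $q^{(1-\delta)d}$ primes $P$ of degree $e$.
\end{theorem}

\begin{theorem}\label{hasse}
Let $\fs=(s_1,\dots,s_r)$ have weight $w$ and depth $r\ge2$. Then $\zeta_A(\fs)$ is zeta-like if and only if there are $c,a_1,\dots,a_r\in K$ such that the congruences
\[
Z_P(\fs)\equiv c\,Z_P(w)+a_1,\qquad Z_P(s_i,\dots,s_r)\equiv a_i\quad(2\le i\le r)
\]
hold modulo $P$ for a set of primes of positive upper density. Such congruences then hold for all but finitely many $P$, and if $q-1$ does not divide $w$, then $\zeta_A(\fs)=c\,\zeta_A(w)$.
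\end{theorem}

\begin{lemma}\label{telescoping}
Let $v\ge1$, and let $F\in\cY_v$ satisfy $\sigma F-(\theta-z)^vF\in K[z]$. If $\Lambda_v(F)\in\zeta_A(q-1)\cZ$, then $F\in K[z]$.
\end{lemma}

\begin{proof}
Suppose that $F$ has $Y$-weight $u>0$. By Proposition \ref{structure}$(a)$, the hypothesis on $\Lambda_v(F)$ means that $u<v$. Let $g\in K[z]$ be the nonzero coefficient in $F$ of some monomial of $Y$-weight $u$ in the $Y_i$. Comparing coefficients of this monomial by means of \eqref{triangular} gives
\[
g(z^q)=(\theta-z)^{v-u}g(z).
\]
Substituting $z=\theta,\theta^q,\dots$ in turn shows that $g$ vanishes at $\theta^{q^j}$ for every $j\ge1$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valuation}]
Let $G=\theta-z^{q^{e-d}}$ and $F=G^mF'$. Then $|G|\le q^{\delta d}$, and $G_d=-[e]$ is divisible exactly once by each prime of degree $e$. An exceptional prime therefore divides $\gcd(F'_d,G_d)$. It divides no $[d-i]$, so it divides the factor $E$ given by Theorem \ref{uniform} for the pair $F',G$.
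\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
Put $v_i=s_i+\cdots+s_r$ and, for $c\in K$,
\[
F^{(1)}=y(\fs)-c\,y(w),\qquad F^{(i)}=y(s_i,\dots,s_r)\quad(2\le i\le r),\qquad F^{(r+1)}=1 .
\]
Choose $n$ so that these lie in $K\cR$. By \eqref{shift}, if $F^{(i+1)}\in K[z]$ then $\sigma F^{(i)}-(\theta-z)^{v_i}F^{(i)}\in K[z]$. So Lemma \ref{telescoping} and descending induction on $i$ show that the condition
\begin{equation}\label{divisible}
\Lambda_{v_i}(F^{(i)})\in\zeta_A(q-1)\cZ\qquad(1\le i\le r)
\end{equation}
implies that every $F^{(i)}$ lies in $K[z]$.

Suppose that $\zeta_A(\fs)=c\,\zeta_A(w)$. By \cite{CPY}, when $\zeta_A(\fs)$ is zeta-like all the values $\zeta_A(s_i,\dots,s_r)$ with $i\ge2$ are Eulerian. Hence \eqref{divisible} holds, and each $F^{(i)}$ is a polynomial in $z$. Let $a_i$ be its value at $z=\theta$. As $z_d\equiv\theta$ modulo every prime of degree $d$, the congruences hold for all but finitely many $P$.

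Conversely, suppose that the congruences hold on a set of positive upper density. After clearing denominators, Theorem \ref{valuation} with $e=d$ shows that $\theta-z$ divides $F^{(i)}-a_i$ in $\cY$. So the congruences hold for all but finitely many $P$. Since $\theta-z=\ell_1\,y(q-1)$, Proposition \ref{structure}$(a)$ gives \eqref{divisible}. Thus $F^{(1)}$ is a polynomial in $z$, of degree at most $w/(q-1)$. It follows that
\[
\zeta_A(\fs)-c\,\zeta_A(w)=\Lambda_w(F^{(1)})
\]
is zero if $q-1$ does not divide $w$. Otherwise it lies in $K\zeta_A(q-1)^{w/(q-1)}=K\zeta_A(w)$. In both cases $\zeta_A(\fs)$ is zeta-like.
\end{proof}

\end{document}
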